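\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,left=2.9cm,right=2.9cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\vol}[1]{\left|#1\right|}
\newcommand{\dual}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\divg}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A short proof of bifurcation and multiplicity for critical
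$p$-Laplacian problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the bifurcation and multiplicity theorem of Perera,
Squassina and Yang for the Br\'ezis--Nirenberg problem for the $p$-Laplacian.
The minimax formula that defines the eigenvalues is applied to a Sobolev
quotient, and the resulting levels are located by the H\"older and Sobolev
inequalities. No linking, pseudo-index or computation of the index of sublevel
sets is needed. One explicit map replaces the deformation lemma, and one
truncation gives compactness. The proof also counts the solutions coming from
several different eigenvalues, and it works equally well for the eigenvalues
defined by the genus.
\end{abstract}

\section{Introduction and main results}

Let $\Omega \subset \R^N$ be a bounded domain, let $1 < p < N$, and let
$p^\ast = Np/(N-p)$. We are concerned with weak solutions of
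\begin{equation} \label{problem}
\left\{\begin{aligned}
- \Delta_p\, u & = \lambda\, |u|^{p-2}\, u + |u|^{p^\ast - 2}\, u
  && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial\Omega,
\end{aligned}\right.
\end{equation}
where $\Delta_p\, u = \divg(|\nabla u|^{p-2}\, \nabla u)$. The study of this
problem began with Br\'ezis and Nirenberg \cite{BN}, who found a positive
solution when $p = 2$, $N \ge 4$ and $\lambda$ lies between $0$ and the first
Dirichlet eigenvalue $\lambda_1$. Their result was carried over to general $p$
and $N \ge p^2$ by Garc\'{\i}a Azorero and Peral Alonso \cite{GP}, Egnell
\cite{E}, and Guedda and V\'eron \cite{GV}. Nontrivial solutions for
$\lambda \ge \lambda_1$ were obtained by Degiovanni and Lancelotti \cite{DL},
again under restrictions on the dimension.

No such restriction is needed just below an eigenvalue. Write $\vol{\Omega}$ for
the measure of $\Omega$ and
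\[
S = \inf_{u \in W^{1,p}_0(\Omega) \setminus \set{0}}\,
\frac{\norm[p]{\nabla u}^p}{\norm[p^\ast]{u}^p}
\]
for the Sobolev constant. For $p = 2$, Cerami, Fortunato and Struwe \cite{CFS}
showed that an eigenvalue of multiplicity $m$ gives rise to $m$ pairs of
solutions throughout a left neighborhood of length $S/\vol{\Omega}^{2/N}$.
Perera, Squassina and Yang \cite{PSY} proved the corresponding theorem for all
$p$. Our purpose is to give a simpler proof of their theorem.

Its statement involves the cohomological index of Fadell and Rabinowitz
\cite{FR}. Let $M$ be a nonempty symmetric subset of a Banach space with
$0 \notin M$, and let $\omega \in H^1(M/\Z_2;\Z_2)$ be the Alexander--Spanier
class of the double cover $M \to M/\Z_2$. Then
$i(M) = \sup \set{m \ge 1 : \omega^{m-1} \ne 0}$, and $i(\emptyset) = 0$. Put
\[
\M = \set{u \in W^{1,p}_0(\Omega) : \norm[p]{\nabla u} = 1}, \qquad
\Psi(u) = \frac{1}{\norm[p]{u}^p}, \quad u \in \M,
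\]
and let $\F_j$ consist of the symmetric sets $M \subset \M$ with $i(M) \ge j$.
The numbers
\begin{equation} \label{eigen}
\lambda_j = \inf_{M \in \F_j}\, \sup_{u \in M}\, \Psi(u), \quad j \ge 1,
\end{equation}
form a nondecreasing unbounded sequence of Dirichlet eigenvalues of $-\Delta_p$
(see Perera \cite{P03} and Perera et al.\ \cite{PAO}). We will use only their
definition.

\begin{theorem} \label{main}
Let $k \ge 0$ and $m \ge 1$ be integers, and suppose that
\begin{equation} \label{window}
\lambda_{k+m} - \frac{S}{\vol{\Omega}^{p/N}} < \lambda < \lambda_{k+1}.
\end{equation}
Then there are $m$ distinct pairs $\pm\, u^\lambda_1,\dots,\pm\, u^\lambda_m$ of
nontrivial solutions of \eqref{problem} satisfying
\begin{equation} \label{bound}
\big\|\nabla u^\lambda_l\big\|_p^p \le
\lambda_{k+l} \vol{\Omega}\, (\lambda_{k+l} - \lambda)^{(N-p)/p},
\quad l = 1,\dots,m.
\end{equation}
\end{theorem}

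\noindent
The two parts of \cite[Theorem 1.1]{PSY} are the special cases $k = 0$, $m = 1$
and $\lambda_{k+1} = \lambda_{k+m}$.

\begin{corollary}[Perera--Squassina--Yang] \label{cor}
\leavevmode
\begin{enumerate}[label=$(\roman*)$]
\item For $\lambda_1 - S/\vol{\Omega}^{p/N} < \lambda < \lambda_1$, there is a
pair of nontrivial solutions of \eqref{problem}, and it tends to $0$ in
$W^{1,p}_0(\Omega)$ as $\lambda \nearrow \lambda_1$.
\item For $\lambda_k \le \lambda < \lambda_{k+1} = \dots = \lambda_{k+m} <
\lambda_{k+m+1}$ and $\lambda > \lambda_{k+1} - S/\vol{\Omega}^{p/N}$, there are
$m$ distinct pairs of nontrivial solutions of \eqref{problem}, and they tend to
$0$ in $W^{1,p}_0(\Omega)$ as $\lambda \nearrow \lambda_{k+1}$.
\end{enumerate}
\end{corollary}

\noindent
For $p = 2$, the count over several different eigenvalues in Theorem \ref{main}
is known (see Struwe \cite[Chapter III, Section 2]{St}).

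The proof in \cite{PSY} is a linking argument for the energy functional. It
combines minimax theory for a pseudo-index, the piercing property of $i$, the
computation of the index of sublevel sets of $\Psi$ from \cite{PAO}, the
existence of compact subsets of these sets with the same index from \cite{DL},
and the local Palais--Smale condition from \cite{GV}. The pseudo-index is also
the basis of the later variants in \cite{PSY2,PZ,P23,MMS}.

We use none of these five ingredients. Instead we replace $\Psi$ in
\eqref{eigen} by the quotient
\begin{equation} \label{quotient}
J(u) = \frac{1 - \lambda \norm[p]{u}^p}{\norm[p^\ast]{u}^p}, \quad u \in \M,
\end{equation}
which for $p = 2$ is the one minimized in \cite{BN}. The two minimax problems
then have the same admissible sets, so pointwise inequalities between $J$ and
$\Psi$ pass directly to the levels. It does not matter that $J$ changes sign when
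$\lambda > \lambda_1$. The minimax principle is proved in Section
\ref{sec:abstract} and the required compactness in Section \ref{sec:proof}. We
assume only textbook facts on Sobolev spaces and uniform convexity, and the three
properties of the index listed in Proposition \ref{index}.

\section{An abstract minimax theorem} \label{sec:abstract}

Throughout this section $W$ is a real Banach space such that $W$ and $W^\ast$ are
uniformly convex, $\M$ is its unit sphere, and $\F_j$ is the class of symmetric
sets $M \subset \M$ with $i(M) \ge j$.

\begin{proposition}[Fadell--Rabinowitz \cite{FR}] \label{index}
Let $M, M'$ be symmetric subsets of $\M$.
\begin{enumerate}[label=$(i_{\arabic*})$]
\item \label{i1} $i(\emptyset) = 0$, and $i(\set{u,-u}) = 1$ for $u \in \M$.
\item \label{i2} $i(M) \le i(M')$ whenever an odd continuous map $M \to M'$
exists.
\item \label{i3} $i(M \cup M') \le i(M) + i(M')$ whenever $M$ and $M'$ are
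closed.
\end{enumerate}
\end{proposition}

\noindent
Uniform convexity will be used, in both $W$ and $W^\ast$, in the form
\begin{equation} \label{uc}
\norm{x_n} \to 1, \quad \norm{y_n} \to 1, \quad \norm{x_n + y_n} \to 2
\quad \implies \quad x_n - y_n \to 0.
\end{equation}
For $u \in \M$, let $Au \in W^\ast$ be the functional with
$\norm[\ast]{Au} = \dual{Au}{u} = 1$. Recall that this duality map is an odd
homeomorphism of $\M$ onto the unit sphere of $W^\ast$. (Existence and
surjectivity come from the Hahn--Banach theorem and reflexivity. Uniqueness and
continuity in both directions come from \eqref{uc}.)

Let $F, G \in C^1(W,\R)$ be nonnegative, even, convex and homogeneous of degree
$p > 1$, and assume that $0 < G \le C$ on $\M$ for some constant $C$. Define
\[
J(u) = \frac{1 - F(u)}{G(u)}, \quad u \in \M, \qquad
c_j = \inf_{M \in \F_j}\, \sup_{u \in M}\, J(u),
\]
so that $c_1 \le c_2 \le \cdots$, and for $c > 0$ let
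\[
B_c = \frac{1}{p}\, (F' + c\, G'), \qquad K_c = \set{u \in \M : Au = B_c u}.
\]

\begin{theorem} \label{abstract}
Suppose that $c = c_j \in (0,\infty)$, and that every sequence
$(u_n) \subset \M$ with $Au_n - B_c u_n \to 0$ in $W^\ast$ has a convergent
subsequence. Then $K_c \ne \emptyset$. If moreover $c_{j+1} = c_j$, then $K_c$ is
infinite.
\end{theorem}

\begin{proof}
We may assume that the symmetric set $K_c$ is finite, possibly empty. Let $U$ be
the union of the open balls in $\M$ of radius $\delta$ centered at its points,
with $\delta$ so small that their closures are disjoint. Put $d = i(\overline U)$.
If $K_c = \emptyset$, then $d = 0$. Otherwise $\overline U$ has a locally constant
odd map onto a pair of antipodal points, so $d \le 1$ by \ref{i1} and \ref{i2}.
Both assertions therefore follow once we show that $c_{j+d} > c$.

Write $H = F + c\, G$ and $B = B_c$. For $u \in \M$, Euler's identity gives
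$\norm[\ast]{Bu} \ge \dual{Bu}{u} = H(u) > 0$. Hence
\[
T : \M \to \M, \quad Tu = A^{-1}\left(\frac{Bu}{\norm[\ast]{Bu}}\right)
\]
is an odd continuous map, and $\dual{Bu}{Tu} = \norm[\ast]{Bu}$. Since $H$ is
convex,
\begin{equation} \label{gain}
H(Tu) - H(u) \ge p \dual{Bu}{Tu - u} = p\, \big(\norm[\ast]{Bu} - H(u)\big) \ge 0.
\end{equation}

We claim that there is an $\eps > 0$ such that
\begin{equation} \label{descent}
u \in \M \setminus U, \quad J(u) \le c + \eps \quad \implies \quad
J(Tu) \le c - \eps.
\end{equation}
If not, there are $u_n \in \M \setminus U$ with $J(u_n) \le c + 1/n$ and
$J(Tu_n) > c - 1/n$. As $H = 1 + (c - J)\, G$ on $\M$, we get
$H(u_n) \ge 1 - C/n$ and $H(Tu_n) \le 1 + C/n$. So $H(u_n) \to 1$ and
$\norm[\ast]{Bu_n} \to 1$ by \eqref{gain}. Moreover,
\[
\norm[\ast]{Au_n + Bu_n} \ge \dual{Au_n + Bu_n}{u_n} = 1 + H(u_n) \to 2,
\]
so $Au_n - Bu_n \to 0$ by \eqref{uc}. A subsequence of $(u_n)$ then converges to
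a point of $K_c \setminus U$, which is impossible. This proves \eqref{descent}.

Now let $M = \set{u \in \M : J(u) \le c + \eps}$. By \eqref{descent} and the
definition of $c_j$, the set $T(M \setminus U)$ is not in $\F_j$. Thus \ref{i2}
and \ref{i3} give
\[
i(M) \le i(M \setminus U) + i(\overline U) \le i(T(M \setminus U)) + d
\le j - 1 + d.
\]
So $M$ contains no member of $\F_{j+d}$, and $c_{j+d} \ge c + \eps$.
\end{proof}

\begin{remark}
Theorem \ref{abstract} is a form of the Ljusternik--Schnirelmann principle, and
the last paragraph of its proof is the classical counting argument. The map $T$
is one step of inverse iteration. The idea of using such a map in place of a flow
goes back to Coffman \cite{C69,C71}. For the $p$-Laplacian, related maps appear
in \cite{DL} and in Hynd and Lindgren \cite{HL}. For other uses of
Ljusternik--Schnirelmann theory with generalized Rayleigh quotients, see
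\cite{RSS}.
\end{remark}

\section{Proof of Theorem \ref{main}} \label{sec:proof}

Let $W = W^{1,p}_0(\Omega)$ with the norm $\norm{u} = \norm[p]{\nabla u}$. It is
isometric to a closed subspace of $L^p(\Omega;\R^N)$, and its dual to a quotient
of $L^{p/(p-1)}(\Omega;\R^N)$, so both are uniformly convex. By the H\"older and
Sobolev inequalities,
\begin{equation} \label{HS}
\vol{\Omega}^{-p/N} \norm[p]{u}^p \le \norm[p^\ast]{u}^p \le S^{-1} \norm{u}^p,
\quad u \in W.
\end{equation}
In particular $\Psi \ge S/\vol{\Omega}^{p/N}$ on $\M$, so \eqref{window} forces
$\lambda > 0$. Hence $F(u) = \lambda \norm[p]{u}^p$ and
$G(u) = \norm[p^\ast]{u}^p$ satisfy the assumptions of Section
\ref{sec:abstract}. The functional $J$ is then \eqref{quotient}, and for
$u \in \M$,
\[
Au = - \Delta_p\, u, \qquad
B_c u = \lambda\, |u|^{p-2}\, u
+ c \norm[p^\ast]{u}^{p - p^\ast} |u|^{p^\ast - 2}\, u.
\]

\medskip\noindent
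{\em Step 1: the levels.} Let $k + 1 \le j \le k + m$. At points $u \in \M$ with
$\Psi(u) \ge \lambda$, \eqref{HS} gives
\[
S \left(1 - \frac{\lambda}{\Psi(u)}\right) \le J(u) \le
\vol{\Omega}^{p/N} (\Psi(u) - \lambda),
\]
and $J < 0$ at all other points. Every $M \in \F_j$ has
$\sup_M \Psi \ge \lambda_j > \lambda$, so those other points affect neither
$\sup_M \Psi$ nor $\sup_M J$. Taking the supremum over $M$ and then the infimum
over $\F_j$, and using \eqref{window}, we obtain
\begin{equation} \label{levels}
0 < S \left(1 - \frac{\lambda}{\lambda_j}\right) \le c_j \le
\vol{\Omega}^{p/N} (\lambda_j - \lambda) < S.
\end{equation}

\medskip\noindent
{\em Step 2: compactness for $0 < c < S$.} Let $(u_n) \subset \M$ satisfy
$Au_n - B_c u_n \to 0$. Along a subsequence, $u_n \to u$ weakly in $W$ and
strongly in $L^p(\Omega)$. Split
\[
u_n - u = z_n + w_n, \qquad z_n = \max \set{-1, \min \set{u_n - u, 1}},
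\]
and let $\chi_n$ be the characteristic function of $\set{|u_n - u| > 1}$. Then
$w_n \in W$ and
\[
w_n = \chi_n\, (u_n - u - z_n), \qquad \nabla w_n = \chi_n \nabla (u_n - u).
\]
In particular $\norm{w_n} \le 2$, and $w_n \to 0$ in $L^p$ because
$|w_n| \le |u_n - u|$. Since $\chi_n \le |z_n|^{p^\ast} \le |u_n - u|^p$, we have
$z_n \to 0$ in $L^{p^\ast}$ and $\chi_n \to 0$ in $L^1$. By absolute continuity of
the integral, $\chi_n u \to 0$ in $L^{p^\ast}$ and $\chi_n \nabla u \to 0$ in
$L^p$. Therefore
\begin{equation} \label{tails}
\norm[p^\ast]{w_n - \chi_n u_n} \to 0, \qquad
\norm[p]{\nabla w_n - \chi_n \nabla u_n} \to 0.
\end{equation}

We test with $w_n$. By \eqref{tails} and the H\"older inequality,
\[
\dual{Au_n}{w_n} = \norm[p]{\chi_n \nabla u_n}^p + o(1) = \norm{w_n}^p + o(1).
\]
In $\dual{B_c u_n}{w_n}$ the term containing $\lambda$ tends to zero. Replacing
$w_n$ by $\chi_n u_n$ changes the other term by at most
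$c \norm[p^\ast]{u_n}^{p-1} \norm[p^\ast]{w_n - \chi_n u_n} = o(1)$. So
\begin{align*}
\dual{B_c u_n}{w_n}
& = c \norm[p^\ast]{u_n}^{p - p^\ast} \norm[p^\ast]{\chi_n u_n}^{p^\ast} + o(1)
  \le c \norm[p^\ast]{\chi_n u_n}^p + o(1)\\[5pt]
& = c \norm[p^\ast]{w_n}^p + o(1) \le \frac{c}{S} \norm{w_n}^p + o(1).
\end{align*}
As $\dual{Au_n - B_c u_n}{w_n} \to 0$ and $c < S$, it follows that $w_n \to 0$ in
$W$. Hence $u_n - u = z_n + w_n \to 0$ in $L^{p^\ast}$, and the H\"older
inequality gives
\[
1 - \norm{u} \le \dual{Au_n}{u_n - u} = \dual{B_c u_n}{u_n - u} + o(1) \to 0.
\]
Thus the weak limit $u$ has norm $1$, and $u_n \to u$ in $W$ by uniform
convexity.

\medskip\noindent
{\em Step 3: the solutions.} By Steps 1 and 2, Theorem \ref{abstract} applies for
$j = k + 1,\dots,k + m$. Each $K_{c_j}$ is nonempty, and it is infinite if the
value $c_j$ is repeated in this range. We can therefore choose $v_j \in K_{c_j}$
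so that $v_j \ne \pm\, v_{j'}$ whenever $j \ne j'$ and $c_j = c_{j'}$. Let $u_j$ be
the positive multiple of $v_j$ with
\[
\norm[p^\ast]{u_j}^{p^\ast - p} = c_j, \quad \text{that is,} \quad
\norm[p^\ast]{u_j}^p = c_j^{(N-p)/p}.
\]
All terms of the equation $Av_j = B_{c_j} v_j$ are homogeneous of degree $p - 1$,
so
\[
- \Delta_p\, u_j = \lambda\, |u_j|^{p-2}\, u_j
+ c_j \norm[p^\ast]{u_j}^{p - p^\ast} |u_j|^{p^\ast - 2}\, u_j
= \lambda\, |u_j|^{p-2}\, u_j + |u_j|^{p^\ast - 2}\, u_j.
\]
Since $u_j$ determines both $c_j$ and $v_j$, these $m$ pairs $\pm\, u_j$ of
nontrivial solutions are distinct. Testing with $u_j$ and using \eqref{HS} and
\eqref{levels}, we find
\[
\norm{u_j}^p = \lambda \norm[p]{u_j}^p + c_j \norm[p^\ast]{u_j}^p
\le \big(\lambda \vol{\Omega}^{p/N} + c_j\big)\, c_j^{(N-p)/p}
\le \lambda_j \vol{\Omega}\, (\lambda_j - \lambda)^{(N-p)/p}.
\]
This is \eqref{bound} for $u^\lambda_l = u_{k+l}$, and the theorem is proved.
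\qed

\begin{remark}
The threshold $c < S$ in Step 2 corresponds to the energy threshold $S^{N/p}/N$
of \cite{BN,GV}. The use of truncations is borrowed from Boccardo and Murat
\cite{BM} and de Valeriola and Willem \cite{VW}, where testing with the bounded
part $z_n$ yields almost everywhere convergence of the gradients. Testing with
the remainder $w_n$ lets us do without that convergence, the Br\'ezis--Lieb lemma
and the concentration-compactness principle.
\end{remark}

\begin{remark}
The Krasnosel'ski\u{\i} genus also has properties \ref{i1}--\ref{i3}. Hence
Theorem \ref{main} and Corollary \ref{cor} remain true, with the same proof, when
the genus replaces $i$ in \eqref{eigen}. No regularity of $\partial\Omega$ has
been used.
\end{remark}

\end{document}
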